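# Sharp Poincaré–Hardy inequalities of every order on symmetric spaces of noncompact type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berchio, Ganguly and Grillo proved a sharp and critical Poincaré–Hardy inequality on real hyperbolic space. We extend it to every Riemannian symmetric space of noncompact type, in any rank, and to every power of the shifted Laplacian that admits a Hardy weight. The sharp constant is the Euclidean Hardy–Rellich constant in the pseudo-dimension of the space. We also disprove their suggestion that the constant 9/16 in their Poincaré–Rellich inequality is optimal. We find the best constant for $5\le N\le15$, and its asymptotics as $N\to\infty$.

## 1. Known results

Functions are real valued. For an operator $T$ and a measurable $w\ge0$, we write $T\ge w$ if $\langle Tu,u\rangle\ge\int wu^2$ for all $u\in C_c^\infty$. Such a weight $w$ is *critical* if $T\ge w'\ge w$ forces $w'=w$ a.e. The distance to a fixed point $o$ is denoted by $r$.

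The main theorem of Berchio, Ganguly and Grillo [BGG, Theorem 2.1] states that on $\mathbb H^N$, $N\ge3$,
$$-\Delta-\frac{(N-1)^2}4\ \ge\ \frac1{4r^2}+\frac{(N-1)(N-3)}{4\sinh^2r},\tag{1}$$
that this weight is critical, and that $1/4$ is sharp. The inequality also appears in [AK]. The strongest later results known to me are the following.

* **First order.** [BGGP] gives a family of critical weights on $\mathbb H^N$, including $N=2$. Fischer–Peyerimhoff [FP] and Fischer–Rose [FR] extend (1) to harmonic manifolds and Damek–Ricci spaces. Among symmetric spaces this covers rank one. The general optimal weights of [DFP, DKP] are expressed through Green functions or Green potentials.
* **Higher rank and fractional order.** Hardy, Stein–Weiss and shifted Pitt inequalities on symmetric spaces are proved in [BP, KKR, RR]. To my knowledge, the best constants found below were not known in higher rank, nor for fractional powers on $\mathbb H^N$.
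* **Higher integer order.** Berchio–Ganguly [BG] add Hardy terms to the Poincaré inequalities of order $k$ on $\mathbb H^N$, $N>2k$. Their coefficient of $r^{-2}$ is shown to be sharp for $k\le2$.

For $N\ge5$, [BGG, Theorem 3.1] also gives
$$\Delta^2-\frac{(N-1)^4}{16}\ \ge\ \frac{(N-1)^2}{8r^2}+\frac{\gamma}{r^4}\tag{2}$$
with $\gamma=9/16$. Finding the best coefficient of $r^{-4}$ is posed there as an open problem, and [BGG, Remark 6.1] suggests that it is $9/16$. Related improvements appear in [BGR, N], but I know of no determination of the best $\gamma$ in any dimension.

## 2. New results

Let $X=G/K$ be a symmetric space of noncompact type, of dimension $n$ and rank $\ell$. We use standard notation [Hel]:

* $\mathfrak a^+\subset\mathfrak a\cong\mathfrak a^*$ is the open Weyl chamber.
* $\Sigma^+$ is the set of positive roots, with multiplicities $m_\alpha$, and $\rho=\frac12\sum m_\alpha\alpha$.
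* $\Sigma_0^+$ is the set of indivisible positive roots, and $\alpha_1,\dots,\alpha_\ell$ are the simple roots.

Each $x\in X$ lies in $K\exp(H)\,o$ for a unique $H=H(x)\in\overline{\mathfrak a^+}$, and $r=|H|$. The bottom of the spectrum of $-\Delta$ is $|\rho|^2$. Put
$$L=-\Delta-|\rho|^2,\qquad \kappa=|\Sigma_0^+|,\qquad \nu=\ell+2\kappa,\qquad V=\sum_{\alpha\in\Sigma^+}\frac{m_\alpha(m_\alpha+2m_{2\alpha}-2)|\alpha|^2}{4\sinh^2\alpha(H)}.$$
The number $\nu\ge3$ is the *pseudo-dimension*. It equals 3 in rank one.

Call $\alpha\in\Sigma_0^+$ *thin* if $m_\alpha+m_{2\alpha}=1$. Define $b\in\overline{\mathfrak a^+}$ by $\alpha_i(b)=\sqrt3$ if $\alpha_i$ is thin, and $\alpha_i(b)=0$ otherwise. Set
$$\sigma=|H+b|.$$
Then $\max(r,|b|)\le\sigma\le r+|b|$, and $\sigma=r$ if there is no thin root.

**Theorem 1.** *On every $X$,*
$$L\ \ge\ W:=\frac{(\nu-2)^2}{4\sigma^2}+\frac{(\nu-2)E}{2\sigma^2}+U,$$
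*where $E,U\ge0$ are the elementary functions in (6). The weight $W$ is critical, and the constant $(\nu-2)^2/4$ is sharp. If there is no thin root, then*
$$W=\frac{(\nu-2)^2}{4r^2}+V.$$

For $X=\mathbb H^N$, $N\ge3$, this is exactly (1).

For $0<s<d/2$ let
$$C_{d,s}=4^s\,\frac{\Gamma(\frac{d+2s}4)^2}{\Gamma(\frac{d-2s}4)^2}.$$
This is the best constant in $(-\Delta)^s\ge C|x|^{-2s}$ on $\mathbb R^d$ [Her, Y]. In particular $C_{d,1}=(d-2)^2/4$.

**Theorem 2.** *On every $X$ the following hold.*

*(a) If $0<s<\nu/2$, then $L^s\ge C_{\nu,s}\,\sigma^{-2s}$. More precisely, $L^s\ge W_s\ge C_{\nu,s}\sigma^{-2s}$ with the critical weight $W_s$ of Proposition 7.*

*(b) The constant is sharp at infinity: if $0<s<\nu/2$, $L^s\ge w$, and $w\ge c_0r^{-2s}$ outside a ball, then $c_0\le C_{\nu,s}$.*

*(c) The range of $s$ is sharp: if $s\ge\nu/2$ and $L^s\ge w$, then $w=0$ a.e.*

*(d) Let $d=\ell+\sum_{\alpha\in\Sigma_0^+}\min(2,m_\alpha+m_{2\alpha})$. Then $L^s\ge C_{d,s}\,r^{-2s}$ for $0<s<d/2$. This constant is sharp if $d=\nu$ or $d=n$.*

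Here are two examples, with all constants sharp.

* On $\mathbb H^N$, $N\ge3$, we get $L^{1/2}\ge 2/(\pi r)$. Taking the operator square root of $L\ge1/(4r^2)$ gives only $1/(2r)$.
* On $SL(3,\mathbb R)/SO(3)$ we get $L\ge9/\sigma^2$ and $L\ge9/(4r^2)$. So the shift $b$ cannot be omitted in general.

Write $\|\nabla^ku\|^2=\langle(-\Delta)^ku,u\rangle$.

**Corollary 3.** *For all integers $k>j\ge0$ and $u\in C_c^\infty(X)$,*
$$\|\nabla^ku\|^2-|\rho|^{2(k-j)}\|\nabla^ju\|^2\ \ge\sum_{1\le i\le k,\ i<\nu/2}\Big[\tbinom ki-\tbinom ji\Big]|\rho|^{2(k-i)}C_{\nu,i}\int_X\frac{u^2}{\sigma^{2i}}.$$
*The coefficient $(k-j)|\rho|^{2k-2}(\nu-2)^2/4$ of the first term is sharp, even if the other terms are dropped.*

On $\mathbb H^N$ this holds with $\sigma=r$ for all $N\ge3$. For $(k,j)=(3,0)$ it replaces the coefficient $(N-1)^4/32+(N-1)^2/64$ of [BG] by the optimal $3(N-1)^4/64$.

**Theorem 4.** *For $N\ge5$, let $\gamma_N$ be the best $\gamma$ in (2). Let $\gamma_N'$ be the best $\gamma$ when the $r^{-2}$ term is omitted. Then*
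$$\min\Big\{\frac{N^2(N-4)^2}{16},\ \frac9{16}+9(N-1)^2\Big\}\le\gamma_N\le\gamma_N'\le\frac{N^2(N-4)^2}{16}.$$
*So $9/16$ is never optimal, and $\gamma_N=\gamma_N'=N^2(N-4)^2/16$ for $5\le N\le15$. As $N\to\infty$,*
$$\gamma_N\sim\frac{j_0^2}2N^2\log^2N,\qquad \gamma_N'\sim\frac{\pi^2}2N^2\log^2N,$$
*where $j_0$ is the first positive zero of the Bessel function $J_0$.*

I do not determine the exact values of $\gamma_N,\gamma'_N$ for $N\ge16$. Nor do I determine the best constant for the unshifted weight $r^{-2s}$ when $d<\min(n,\nu)$.

## 3. A supersolution on the Weyl chamber

Let $X'=\{H\in\mathfrak a^+\}$ be the regular set. It is open and has full measure. We identify $K$-invariant functions on $X'$ with functions on $\mathfrak a^+$. For these, the gradient has its Euclidean length, and the volume element is $\delta\,dH$ with $\delta=\mathrm{const}\prod_{\Sigma^+}\sinh^{m_\alpha}\alpha(H)$. The radial part of the Laplacian satisfies [Hel, Ch. II; HS, Part I, Theorem 2.1.1]
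$$\delta^{1/2}L\,\delta^{-1/2}=-\Delta_{\mathfrak a}+V.\tag{3}$$
Below, $c$ denotes positive constants that may change from line to line.

For $\alpha\in\Sigma_0^+$, put $p=m_\alpha$, $q=m_{2\alpha}$ and $t=\alpha(H)$. The roots $\alpha$ and $2\alpha$ together contribute
$$|\alpha|^2\Big[\frac{p(p+2q-2)}{4\sinh^2t}+\frac{q(q-2)}{\sinh^22t}\Big]$$
to $V$. This is nonnegative unless $\alpha$ is thin; for $q=1$, use $\sinh2t\ge2\sinh t$. Hence
$$V\ge-\sum_{\alpha\text{ thin}}\frac{|\alpha|^2}{4\sinh^2\alpha(H)}.\tag{4}$$

Let $\varpi=\prod_{\Sigma_0^+}\alpha(H)$. Sums over $\alpha\ne\alpha'$ run over ordered pairs in $\Sigma_0^+$. For Weyl-invariant numbers $k_\alpha$ there is the classical identity
$$\sum_{\alpha\ne\alpha'}\frac{k_\alpha k_{\alpha'}\langle\alpha,\alpha'\rangle}{\alpha(H)\alpha'(H)}=0.\tag{5}$$
Indeed, its product with $\varpi$ is a skew polynomial of degree less than $\kappa$, hence zero. In particular $\varpi$ is harmonic.

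To handle thin roots we need a nonlinear version of (5).

**Lemma 5.** *Let $Y$ be positive, concave and homogeneous of degree one on the convex cone generated by $\Sigma^+$, with the origin removed. Then*
$$\sum_{\alpha\ne\alpha'}\frac{\langle\alpha,\alpha'\rangle}{Y(\alpha)Y(\alpha')}\le0.$$

*Proof.* Group the pairs by the plane they span. The indivisible roots in one such plane form a reduced root system of rank two. Its positive roots have unit directions $e_0,\dots,e_{p-1}$, with consecutive angles $\pi/p$ and $p\in\{2,3,4,6\}$. Put $z_i=1/Y(e_i)$. By homogeneity, we must show that
$$S=\sum_{i<j}\langle e_i,e_j\rangle z_iz_j\le0.$$

Set $D(z_0,\dots,z_{p-1})=\sum_{i=0}^{p-2}z_iz_{i+1}-z_0z_{p-1}$. By concavity, $Y\ge1$ on the segment from $z_0e_0$ to $z_{p-1}e_{p-1}$. So the ray through $e_i$ meets this segment at a point $z_i^*e_i$ with $z_i^*\ge z_i$, and equality holds for $i=0$ and $i=p-1$.

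These rays cut the triangle with vertices $0,z_0e_0,z_{p-1}e_{p-1}$ into $p-1$ triangles. Comparing areas and cancelling $\frac12\sin(\pi/p)$ gives $\sum z_i^*z_{i+1}^*=z_0z_{p-1}$. Hence $D\le0$.

For $p=2,3,4$ we have $S=\cos(\pi/p)\,D$. For $p=6$,
$$S=\tfrac{\sqrt3}2D(z_0,\dots,z_5)+\tfrac12D(z_0,z_2,z_4)+\tfrac12D(z_1,z_3,z_5),$$
and the same argument applies to each term. ∎

For $t>0$ define
$$y(t,R)=t+R\tanh(t/R)\quad(R>0),\qquad y(t,0)=t.$$
Since $\tanh$ is concave on $[0,\infty)$, the function $y$ is jointly concave and homogeneous of degree one. Also $t\le y\le\min(2t,t+R)$. Put
$$y_\alpha=y(\alpha(H),\alpha(b)),\qquad \phi_R(t)=\exp\int_1^t\frac{d\tau}{y(\tau,R)},$$
$$f=\prod_{\alpha\in\Sigma_0^+}\phi_{\alpha(b)}(\alpha(H)),\qquad\Phi=\delta^{-1/2}f.$$
Then $\nabla\log f=\sum_{\Sigma_0^+}\alpha/y_\alpha$. Define $E=2\langle H+b,\nabla\log f\rangle-2\kappa$ and $U=V-\Delta_{\mathfrak a}f/f$. Explicitly, with sums over $\Sigma_0^+$,
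$$\begin{aligned}E&=2\sum_\alpha\Big(\frac{\alpha(H+b)}{y_\alpha}-1\Big),\\ U&=V+\sum_{\alpha(b)>0}\frac{|\alpha|^2}{y_\alpha^2\cosh^2(\alpha(H)/\alpha(b))}-\sum_{\alpha\ne\alpha'}\frac{\langle\alpha,\alpha'\rangle}{y_\alpha y_{\alpha'}}.\end{aligned}\tag{6}$$
If $b=0$, then $f=\varpi$, $E=0$ and $U=V$.

**Both functions are nonnegative.** The bound $y\le t+R$ gives $E\ge0$.

An indivisible positive root is Weyl-conjugate to a simple root occurring in its expansion. So every thin root has $\alpha(b)\ge\sqrt3$. Comparing Taylor coefficients, using $2j+1\le3^j$, gives $\cosh(t/\sqrt3)\le\sinh(t)/t$. Thus for thin $\alpha$,
$$y_\alpha\cosh(\alpha(H)/\alpha(b))\le2\sinh\alpha(H).$$
By (4), the first two terms of $U$ have a nonnegative sum. The last term, with its sign, is nonnegative by Lemma 5 applied to $Y(\xi)=y(\langle\xi,H\rangle,\langle\xi,b\rangle)$. Hence $U\ge0$.

By (3), every smooth $g$ on $(0,\infty)$ satisfies
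$$L\big(\Phi\,g(\sigma)\big)=\Phi\Big[-g''-\frac{\nu-1+E}{\sigma}\,g'+Ug\Big]\quad\text{on }X'.\tag{7}$$

**Growth of $f$.** From $t\le y\le2t$ we get $\phi_R(t)^2\le t+t^2$. So $f^2\le c\min_i\alpha_i(H)$ on bounded sets.

We also have $f\le c\,\sigma^\kappa$. For $b=0$ this holds because $f=\varpi$. For $b\ne0$ it follows from $\sigma\ge\max(r,|b|)$. Therefore
$$\int_{\{|\log\sigma|\le T\}}\Phi^2\sigma^{-\nu}\,dx\le c\int_{\{|\log\sigma|\le T\}}\sigma^{-\ell}\,dH\le cT.\tag{8}$$

**Cutoffs.** Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi(0)=1$. Put $\chi_T=\chi(T^{-1}\log\sigma)$.

Fix also a smooth $\eta:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. Put $\eta_\varepsilon=\prod_i\eta(\log\alpha_i(H)/\log\varepsilon)$. This function vanishes near the walls and tends to 1 on $\mathfrak a^+$ as $\varepsilon\to0$. For bounded $B\subset\mathfrak a^+$,
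$$\int_B\min_i\alpha_i(H)\,|\nabla\eta_\varepsilon|^2\,dH=O(1/|\log\varepsilon|).\tag{9}$$
Since $\delta\le c\min_i\alpha_i(H)$ on bounded sets, $\eta_\varepsilon u\to u$ in $H^1(X)$ for $u\in C_c^\infty(X)$. So $C_c^\infty(X')$ is dense in $H^1(X)$.

### Proof of Theorem 1

Let $\Psi=\Phi\sigma^{1-\nu/2}$. By (7), $L\Psi=W\Psi$ on $X'$. Integration by parts gives
$$\langle Lu,u\rangle-\int Wu^2=\int\Psi^2|\nabla(u/\Psi)|^2,\qquad u\in C_c^\infty(X').$$
Density and Fatou's lemma give $L\ge W$ on $X$.

Suppose that $L\ge W+w$ with $w\ge0$, even if only on $C_c^\infty(X')$. Taking $u=\Psi\chi_T\eta_\varepsilon$ gives
$$\int w\Psi^2\chi_T^2\eta_\varepsilon^2\le2\int\Psi^2|\nabla\chi_T|^2+2\int\Psi^2\chi_T^2|\nabla\eta_\varepsilon|^2.$$
The first term on the right is $O(1/T)$ by (8). The second tends to 0 as $\varepsilon\to0$, by (9) and the bound on $f^2$. Let $\varepsilon\to0$ and then $T\to\infty$. Fatou's lemma gives $w=0$ a.e.

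The sharpness of $(\nu-2)^2/4$ is the case $s=1$ of Theorem 2(b), since $\sigma/r\to1$ at infinity. ∎

## 4. Powers of $L$

For the next two statements, let $M$ be any complete connected Riemannian manifold, and let $L=-\Delta-\lambda\ge0$ with $\lambda$ constant. Let
$$I_s=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-tL}\,dt.$$
Its kernel is symmetric and takes values in $(0,\infty]$. It is the increasing limit of the kernels of $(L+\varepsilon)^{-s}$ as $\varepsilon\downarrow0$.

**Lemma 6.** *Let $s>0$. If $L^s\ge w$, then, with the convention $0/0=0$,*
$$\langle v,I_sv\rangle\le\int v^2/w\quad\text{for all measurable }v\ge0.\tag{10}$$
*The converse holds if $0<w<\infty$ a.e.*

*Proof.* All integer powers of $\Delta$ are essentially self-adjoint on $C_c^\infty(M)$ [Ch]. So this space is a core for $L^{s/2}$, and $L^s\ge w$ extends to the domain of $L^{s/2}$.

For $0\le v\in L^2$, put $u=(L+\varepsilon)^{-s}v$ and $J=\langle u,v\rangle$. Then $\int wu^2\le\|L^{s/2}u\|^2\le J$. By Cauchy–Schwarz, $J^2\le J\int v^2/w$. Monotone convergence gives (10).

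Conversely, given $u\in C_c^\infty(M)$, put $v=wu\,1_{\{w\le k\}}$ and $J=\langle u,v\rangle=\int v^2/w$. Then
$$J^2\le\langle(L+\varepsilon)^su,u\rangle\,\langle|v|,I_s|v|\rangle\le\langle(L+\varepsilon)^su,u\rangle\,J.$$
Let $\varepsilon\to0$ and $k\to\infty$. ∎

The next proposition combines a heat comparison in the style of Cheeger–Yau [CY] with the construction of Hardy weights as quotients of potentials [BDK, HKP].

**Proposition 7.** *Let $M'\subset M$ be open and of full measure, with $C_c^\infty(M')$ dense in $H^1(M)$. Let $\Phi,\sigma>0$ be smooth on $M'$, and let $d>0$. Suppose that*
$$L(\Phi\,g(\sigma))\ge-\Phi\Big(g''+\frac{d-1}\sigma g'\Big)\tag{11}$$
*for every smooth, positive, nonincreasing $g$. For $0<s<d/2$ put*
$$h=\Phi\sigma^{-s-d/2},\qquad W_s=h/I_sh.$$
*Then $L^s\ge W_s\ge C_{d,s}\,\sigma^{-2s}$.*

*Proof.* Let $F_t=\Phi\,t^{-d/2}e^{-\sigma^2/4t}$. By (11), $(\partial_t+L)F_t\ge0$ on $M'$.

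Take $v\in C_c^\infty(M')$ with $0\le v\le F_\tau$, and a smooth open $\Omega\Subset M'$ containing its support. The parabolic maximum principle gives $e^{-tL_\Omega}v\le F_{t+\tau}$, where $L_\Omega$ has Dirichlet conditions. As $\Omega\uparrow M'$, these semigroups converge strongly to $e^{-tL}$, by the density assumption and monotone convergence of forms. Letting $v\uparrow F_\tau$, we obtain
$$e^{-tL}F_\tau\le F_{t+\tau}.$$

For $0<\beta<d/2$ put
$$h_\beta=\frac1{\Gamma(\beta)}\int_0^\infty\tau^{\beta-1}F_\tau\,d\tau=\frac{\Gamma(d/2-\beta)}{\Gamma(\beta)}\,\Phi\,(\sigma/2)^{2\beta-d}.$$
Tonelli's theorem and the beta integral give
$$I_sh_\beta\le h_{\beta+s}\qquad(\beta+s<d/2).\tag{12}$$
For $\beta=(d-2s)/4$, the function $h_\beta$ is a multiple of $h$, and $h_\beta/h_{\beta+s}=C_{d,s}\sigma^{-2s}$. Thus $C_{d,s}\sigma^{-2s}\le W_s<\infty$.

Finally, integrate
$$2v(x)v(x')\le v(x)^2\frac{h(x')}{h(x)}+v(x')^2\frac{h(x)}{h(x')}$$
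against the kernel of $I_s$. This gives (10) with $w=W_s$, and Lemma 6 applies. ∎

**Proof of Theorem 2(a).** By (7) and $E,U\ge0$, condition (11) holds on $X'$ with $d=\nu$. It remains to prove that $W_s$ is critical.

Let $\beta=(\nu-2s)/4$, $v=h\chi_T$ and $\mathcal K(x,x')=I_s(x,x')h(x)h(x')$. By (12), $hI_sh\le c\,\Phi^2\sigma^{-\nu}$. So $\int v^2/W_s<\infty$ by (8), and
$$\begin{aligned}\int\frac{v^2}{W_s}-\langle v,I_sv\rangle&=\frac12\iint\mathcal K\,\big(\chi_T(x)-\chi_T(x')\big)^2\\&\le\frac c{T^2}\int_{\{|\log\sigma(x)|\le T\}}\int_X\mathcal K\,\log^2\frac{\sigma(x')}{\sigma(x)}\,dx'\,dx.\end{aligned}$$
Use $\log^2z\le c(z^\beta+z^{-\beta})$, and apply (12) with the parameters $3\beta/2$ and $\beta/2$. Both are admissible because $2\beta+s=\nu/2$. This bounds the inner integral by $c\,\Phi(x)^2\sigma(x)^{-\nu}$. By (8), the whole expression is $O(1/T)$.

If $L^s\ge w'\ge W_s$, then (10) gives
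$$\int h^2\chi_T^2\Big(\frac1{W_s}-\frac1{w'}\Big)=O(1/T).$$
By Fatou's lemma, $w'=W_s$ a.e. ∎

**Proof of the inequality in Theorem 2(d).** Put $k_\alpha=\min(2,m_\alpha+m_{2\alpha})$ and $f_0=\prod_{\Sigma_0^+}\alpha(H)^{k_\alpha/2}$. By (5) and (4),
$$\frac{\Delta_{\mathfrak a}f_0}{f_0}=-\sum_{\alpha\text{ thin}}\frac{|\alpha|^2}{4\alpha(H)^2}\le V.$$
The function $f_0$ is homogeneous of degree $(d-\ell)/2$. So by (3), condition (11) holds with $\delta^{-1/2}f_0$ and $r$ in place of $\Phi$ and $\sigma$. ∎

**Remark.** Let $M$ be a Cartan–Hadamard manifold of dimension $N\ge3$ with sectional curvature at most $-1$. The function $\Phi=r(\sinh r)^{-(N-1)/2}$ is nonincreasing, and $\Delta r\ge(N-1)\coth r$. So (11), with $d=3$ and $\sigma=r$, passes from $\mathbb H^N$ to $M\setminus\{o\}$. Therefore $(-\Delta-(N-1)^2/4)^s\ge C_{3,s}r^{-2s}$ on $M$ for $0<s<3/2$.

## 5. Sharpness

We use the Euclidean theorem of [Her, Y] in its dual form. Let $0<s<d/2$, and suppose that
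$$\langle g,(-\Delta)^{-s}g\rangle\le c_0^{-1}\int_{\mathbb R^d}|x|^{2s}g^2\tag{13}$$
for all nonnegative radial $g\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Then $c_0\le C_{d,s}$. Truncations of $|x|^{-s-d/2}$ form an extremizing sequence.

**Proof of Theorem 2(b).** We rescale $L$ towards the Dirichlet Laplacian of the chamber. A probabilistic form of this limit appears in [ABJ].

Assume $c_0>0$. For $0\le v\in C_c(\mathfrak a^+)$ put
$$v_R=R^{-\ell/2}\,\delta^{-1/2}\,v(H/R).\tag{14}$$
For large $R$, (10) gives
$$R^{-2s}\langle v_R,I_sv_R\rangle\le c_0^{-1}\int|H|^{2s}v^2\,dH.$$

Let $\Omega\Subset\mathfrak a^+$ be a smooth open set containing the support of $v$. Then $\varepsilon_R:=R^2\sup_{R\Omega}|V|\to0$, by exponential decay. Domain monotonicity of heat kernels, (3) and scaling give
$$\langle v_R,e^{-R^2tL}v_R\rangle\ge e^{-\varepsilon_Rt}\langle v,e^{t\Delta_\Omega}v\rangle,$$
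where $\Delta_\Omega$ is the Euclidean Dirichlet Laplacian. Integrate against $t^{s-1}dt/\Gamma(s)$. Let $R\to\infty$ using Fatou's lemma, and then let $\Omega\uparrow\mathfrak a^+$. We obtain
$$\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\langle v,e^{t\Delta_{\mathfrak a^+}}v\rangle\,dt\le c_0^{-1}\int_{\mathfrak a^+}|H|^{2s}v^2\,dH.$$
By monotone convergence, this holds for every continuous $v\ge0$ on $\mathfrak a^+$.

Take $v=\varpi(H)g(|H|)$, with $g$ as in (13) for $d=\nu$. The polynomial $\varpi$ is harmonic, has degree $\kappa$, and vanishes on the walls. Hence
$$\Delta_{\mathfrak a}(\varpi g)=\varpi\Big(g''+\frac{\nu-1}rg'\Big),\qquad e^{t\Delta_{\mathfrak a^+}}(\varpi g)=\varpi\,e^{t\Delta_{\mathbb R^\nu}}g.$$
The image of the measure $\varpi^2dH$ under $H\mapsto|H|$ is a multiple of $r^{\nu-1}dr$. So (13) holds with $d=\nu$, and $c_0\le C_{\nu,s}$. ∎

**Proof of Theorem 2(c).** For fixed $x,x'$, we have $e^{-tL}(x,x')\asymp t^{-\nu/2}$ as $t\to\infty$ [AJ]. So $I_s(x,x')\equiv\infty$ when $s\ge\nu/2$. If $w\ge\varepsilon>0$ on a bounded set $B$ of positive measure, then $v=1_B$ contradicts (10). ∎

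**Sharpness in Theorem 2(d).** If $d=\nu$, use (b). If $d=n$, suppose $L^s\ge c_0r^{-2s}$. Apply (10) to $v(\exp_o\xi)=\varepsilon^{-n/2}g(\xi/\varepsilon)$. The small-time asymptotics of the heat kernel give
$$\varepsilon^ne^{-\varepsilon^2tL}(\exp_o\varepsilon\xi,\exp_o\varepsilon\xi')\to(4\pi t)^{-n/2}e^{-|\xi-\xi'|^2/4t}\qquad(\varepsilon\to0).$$
After division by $\varepsilon^{2s}$, Fatou's lemma yields (13) with $d=n$. ∎

**Proof of Corollary 3.** The left side equals $\sum_{i=1}^kp_i\langle L^iu,u\rangle$, where $p_i=[\binom ki-\binom ji]|\rho|^{2(k-i)}\ge0$. So the inequality follows from Theorem 2(a).

For sharpness, take $v\in C_c^\infty(\mathfrak a^+)$ and define $v_R$ by (14). The function $R^2V(R\,\cdot)$ tends to 0, with all derivatives, on the support of $v$. By (3),
$$R^{2i}\langle L^iv_R,v_R\rangle\to\langle(-\Delta_{\mathfrak a})^iv,v\rangle.$$
Thus $\sum p_iL^i\ge c_0\sigma^{-2}$ implies $p_1\int|\nabla v|^2\ge c_0\int v^2/|H|^2$.

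The first Dirichlet eigenfunction of the spherical section of $\mathfrak a^+$ is $\varpi$. So the best Hardy constant of this cone is
$$\frac{(\ell-2)^2}4+\kappa(\kappa+\ell-2)=\frac{(\nu-2)^2}4.$$
For $\ell=1$ this is the half-line constant $1/4$. Hence $c_0\le p_1(\nu-2)^2/4$. ∎

## 6. Proof of Theorem 4

Now $X=\mathbb H^N$ with $N\ge5$, and $\rho=(N-1)/2$. Put $q=\sinh^{-2}r$ and
$$Q(u)=\|\Delta u\|^2-\rho^4\|u\|^2=\|Lu\|^2+2\rho^2\langle Lu,u\rangle.$$
Clearly $\gamma_N\le\gamma_N'$. Concentrating test functions at $o$ shows that $\gamma_N'$ is at most the Euclidean Rellich constant $N^2(N-4)^2/16$.

**Step 1: reduction to one variable.** We begin as in [BGG, §6.1]. Since $N\ge5$, functions vanishing near $o$ are dense in $H^2$, so we consider only these.

Expand $(\sinh r)^\rho u$ in spherical harmonics. On each coefficient $v\in C_c^\infty(0,\infty)$, the operator $L$ acts as $-\partial_r^2+aq$, with $a\ge a_0:=\rho(\rho-1)\ge2$. Since $q''=4q+6q^2$,
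$$\int(-v''+aqv)^2\,dr=\int\big[v''^2+2aqv'^2+(a^2-6a)q^2v^2-4aqv^2\big]dr.$$
We use Rellich's inequality $\int v''^2\ge\frac9{16}\int v^2r^{-4}$, and the inequality $\int qv'^2\ge\int(\frac94q^2+q)v^2$ from [BGG, Lemma 6.1]. The contribution of $v$ to $Q$ is then at least
$$\int\Big[2\rho^2v'^2+\Big(\frac9{16r^4}+a(a-\tfrac32)q^2+2a(\rho^2-1)q\Big)v^2\Big]dr.$$
Put
$$A=a_0(a_0-\tfrac32)=\frac{N^2(N-4)^2-9}{16},\qquad P(r)=r^4(q^2+2q)=\frac{r^4\cosh2r}{\sinh^4r}.$$
Since $\rho^2-1\ge a_0-\frac32$, the coefficient of $v^2$ is at least $(\frac9{16}+AP)r^{-4}$.

Write $\gamma^{(2)}=\gamma_N$ and $\gamma^{(3)}=\gamma_N'$. For $m\in\{2,3\}$, substitute $v(r)=r^{(3-m)/2}w(x)$ with $x=1/r$. Then
$$\int\Big(v'^2-\frac{3-m}{4r^2}v^2\Big)dr=\int w'^2x^{m-1}dx,\qquad\int\frac{v^2}{r^4}\,dr=\int w^2x^{m-1}dx.\tag{15}$$
Since $(N-1)^2/8=2\rho^2/4$, we conclude that
$$\gamma^{(m)}\ge\frac9{16}+\inf_{w\in C_c^\infty(0,\infty)}\frac{\int\big(2\rho^2w'^2+AP(1/x)w^2\big)x^{m-1}dx}{\int w^2x^{m-1}dx}.\tag{16}$$

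**Step 2: bounds on $P$.** For $r\le1$,
$$(\sinh r/r)^4\le e^{2r^2/3}\le1+2r^2\le\cosh2r,$$
so $P\ge1$. For $r\ge1$,
$$\frac{r^2}4(\log P)''=\frac{r^2}{\cosh^22r}+\frac{r^2}{\sinh^2r}-1<0.$$
Indeed, both fractions decrease there, and their sum at $r=1$ is less than $0.8$. So $P$ and $rP$ are log-concave on $[1,\infty)$.

Direct evaluation gives $P(1)>1.97$, $P(2)>2.52$ and $P(3)>1.62$. Hence $P\ge17/9$ on $[1,2]$, and $rP\ge4.8$ on $[2,3]$.

**Step 3: the explicit lower bound.** We claim that
$$\int\big(w'^2+18P(1/x)w^2\big)x\,dx\ge18\int w^2x\,dx.\tag{17}$$
For Lipschitz $\theta$, expanding $\int(w'+\theta w)^2x\,dx\ge0$ gives
$$\int w'^2x\,dx\ge\int\Theta\,w^2x\,dx,\qquad\Theta=\theta'+\theta/x-\theta^2.$$
Choose the continuous function $\theta$ in the following table. The last column comes from Step 2.

| $x$ | $\theta$ | $\Theta$ | lower bound for $18P(1/x)$ |
|---|---|---|---|
| $(0,\frac13]$ | $\frac{9x}{1-3x^2}$ | $\frac{18-81x^2}{(1-3x^2)^2}$ | $0$ |
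| $[\frac13,\frac12]$ | $\frac{11}2-3x$ | $\frac{11}{2x}+33x-9x^2-\frac{145}4$ | $86x$ |
| $[\frac12,1]$ | $8(1-x)$ | $\frac8x-64(1-x)^2-16$ | $34$ |
| $[1,\infty)$ | $0$ | $0$ | $18$ |

In each row, the last two entries add up to at least 18:

* In the first row, this is equivalent to $x^2\le1/6$.
* In the second row, the sum is increasing and equals $227/12$ at $x=1/3$.
* In the third row, it follows from $x(1-x)^2\le1/8$.

This proves (17). Multiply (17) by $\min(A,36\rho^2)/18$ and use (16) with $m=2$. We get
$$\gamma_N\ge\frac9{16}+\min(A,36\rho^2),$$
which is the stated lower bound. If $N\le15$, then $A\le\rho^2(\rho-1)^2\le36\rho^2$, so the lower and upper bounds agree.

**Step 4: large $N$.** Put $\Lambda=\log N$. Let $\lambda_m$ be the first Dirichlet eigenvalue of the unit ball in $\mathbb R^m$, so that $\lambda_2=j_0^2$ and $\lambda_3=\pi^2$. We show that $\gamma^{(m)}/(2\rho^2\Lambda^2)\to\lambda_m$.

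*Lower bound.* Fix $0<\varepsilon<1$. We have $P(r)\ge e^{-2r}$ for all $r$, because $P\ge1$ for $r\le1$ and $P\ge2q$ for $r\ge1$. So $P\ge N^{2\varepsilon-2}$ for $r\le(1-\varepsilon)\Lambda$.

Rescale $\xi=\Lambda x$ in (16). Then $\gamma^{(m)}/(2\rho^2\Lambda^2)$ is at least the bottom of the spectrum of
$$-\Delta_{\mathbb R^m}+M_N1_{\{|\xi|>1/(1-\varepsilon)\}},\qquad M_N=\frac{AN^{2\varepsilon-2}}{2\rho^2\Lambda^2}\to\infty.$$
Normalized almost-minimizers are bounded in $H^1(\mathbb R^m)$, and their mass outside the ball of radius $1/(1-\varepsilon)$ tends to 0. By Rellich compactness, a subsequence converges in $L^2$ and weakly in $H^1$ to a unit vector in $H_0^1$ of that ball. So the lower limit is at least $(1-\varepsilon)^2\lambda_m$. Now let $\varepsilon\to0$.

*Upper bound.* Fix $w\in C_c^\infty(0,1)$. Put $\zeta(t)=t^{(3-m)/2}w(1/t)$ and $u=(\sinh r)^{-\rho}\zeta(r/\Lambda)$. On the support of $u$ we have $r\ge(1+\varepsilon)\Lambda$ for some fixed $\varepsilon>0$. So $a_0q=O(N^{-2\varepsilon})$ there. Up to the common factor $|\mathbb S^{N-1}|$,
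$$Q(u)=\frac{2\rho^2}\Lambda\Big(\int\zeta'^2+o(1)\Big),\qquad\int\frac{u^2}{r^2}=\frac1\Lambda\int\frac{\zeta^2}{t^2},\qquad\int\frac{u^2}{r^4}=\frac1{\Lambda^3}\int\frac{\zeta^2}{t^4}.$$
By (15),
$$\limsup_{N\to\infty}\frac{\gamma^{(m)}}{2\rho^2\Lambda^2}\le\frac{\int w'^2x^{m-1}dx}{\int w^2x^{m-1}dx}.$$
The infimum of the right side over $w$ is $\lambda_m$, because a point has zero capacity in $\mathbb R^2$ and $\mathbb R^3$. Since $2\rho^2\sim N^2/2$, the theorem follows. ∎
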